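\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{{\mathbb M}^{2,2}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sch}{\mathsf A}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Conjugate Points, Ricci Curvature,\\ and Split-Signature Twistor Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every self-dual Zollfrei $4$-manifold of signature $({+}{+}{-}{-})$ is diffeomorphic to $S^2\times S^2$ or to the real Klein quadric. This confirms a conjecture of LeBrun and Mason. In the compact space-time-orientable case, we also show that a self-dual metric is Zollfrei as soon as each of its null geodesics contains conjugate points. We then prove a split-signature counterpart of the Riemannian theorems on self-dual manifolds of positive curvature: a compact null-complete self-dual manifold with positive-definite Ricci tensor is at worst doubly covered by a Zollfrei $S^2\times S^2$ whose twistor space is biholomorphic to $\CP_3$. If the manifold is itself Zollfrei and is not simply connected, it is conformally standard. None of these results assumes that the metric is close to the model, or deformable to it.
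\end{abstract}

\section{Introduction}

The twistor construction of Penrose \cite{pen} and Atiyah--Hitchin--Singer \cite{ahs} converts a self-dual $4$-manifold into a complex $3$-fold. It leads to classification theorems when this $3$-fold can be recognized. In Riemannian geometry, recognition has come from positive curvature, which makes the twistor space algebraic in the theorems of Hitchin \cite{hit}, Poon \cite{poon} and Gauduchon \cite{gau}. In this article we establish a principle of the same kind for metrics of signature $({+}{+}{-}{-})$.

The global twistor theory of such metrics is due to LeBrun and Mason \cite{lm}. It concerns metrics which are \emph{Zollfrei}, meaning that all their null geodesics are embedded circles. The models are the difference $g_0$ of the two round metrics on $S^2\times S^2$, and its quotient $\MM$ by the double antipodal map. LeBrun and Mason proved that every self-dual Zollfrei manifold $M$ is homeomorphic to one of these. They associated with $M$ a compact complex $3$-fold $Z$ containing a totally real submanifold $P\approx\RP^3$, in such a way that the universal cover of $M$ parameterizes holomorphic disks in $Z$ with boundary on $P$.

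Three questions were left open in \cite{lm}. Is $M$ always \emph{diffeomorphic} to a model, as they conjectured in the simply connected case? Is $Z$ always biholomorphic to $\CP_3$? And is $\MM$ the only non-simply-connected example, as the Blaschke problem for surfaces \cite{lmzoll} suggests? We answer the first question in full.

\begin{main}\label{A}
Every connected self-dual Zollfrei $4$-manifold is diffeomorphic to $S^2\times S^2$ or to $\MM$.
\end{main}

The argument uses much less than the closure of the null geodesics, and so gives a sphere theorem.

\begin{main}\label{B}
Let $(M,g)$ be a compact connected space-time-orientable self-dual $4$-manifold of split signature. The following are equivalent:
\begin{itemize}
\item[(i)] $g$ is Zollfrei;
\item[(ii)] every maximal null geodesic contains a pair of conjugate points;
\item[(iii)] there is a diffeomorphism $M\approx S^2\times S^2$ under which $g$ is positive definite on each $S^2\times\{*\}$ and negative definite on each $\{*\}\times S^2$.
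\end{itemize}
\end{main}

Condition (ii) can be deduced from curvature. We say that $g$ has \emph{positive null Ricci curvature} if its Ricci tensor satisfies $r(v,v)>0$ for all null $v\neq0$. The Ricci endomorphism then has real eigenvalues $r_1\geq r_2>r_3\geq r_4$; see \S\ref{curv}. Their sum is the scalar curvature $s$. Set
\[
\tau=r_1+r_2-r_3-r_4,\qquad \Delta=\prod_{i\leq2<k}(r_i-r_k),
\]
and, for compact $M$, put
\begin{equation}\label{E}
\mathcal E(g)=\frac{3}{64\pi^2}\int_M\frac{\bigl(\max\{s^2/9-\tau^2,\,0\}\bigr)^2}{\sqrt\Delta}\,d\mu_g .
\end{equation}
We call $g$ \emph{positive} if it has positive null Ricci curvature and $\mathcal E(g)<64$. Every metric with positive-definite Ricci tensor, such as $g_0$, is positive, since then $|s|<\tau$ and $\mathcal E(g)=0$. So is every scalar-flat metric of positive null Ricci curvature. Positivity involves no assumption on the Weyl tensor.

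\begin{main}\label{C}
Let $(M,g)$ be a compact connected self-dual $4$-manifold of split signature whose null geodesics are complete. Suppose that the Ricci tensor is positive definite or, more generally, that $g$ is positive. Then $\pi_1(M)$ has order at most $2$, and the universal cover $\tilde M$ is Zollfrei and diffeomorphic to $S^2\times S^2$. Its twistor space is biholomorphic to $\CP_3$. Thus $(\tilde M,[g])$ arises from a family of holomorphic disks in $\CP_3$ with boundary on a totally real $\RP^3$.
\end{main}

The Blaschke problem is then solved for the same class of metrics.

\begin{main}\label{D}
Let $(M,[g])$ be a connected self-dual Zollfrei $4$-manifold which is not simply connected. Then $(M,[g])$ is conformally isometric to $(\MM,[g_0])$ if and only if $[g]$ contains a positive metric.
\end{main}

Theorem \ref{A} also identifies the twistor space in a situation where the curvature has no sign.

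\begin{main}\label{H}
Let $(M,g)$ be a connected self-dual Zollfrei $4$-manifold which is Hermitian with respect to an orientation-compatible complex structure $\mathfrak J$. Then its twistor space is biholomorphic to $\CP_3$, and $(M,\mathfrak J)\cong\CP_1\times\CP_1$.
\end{main}

These theorems do not settle the second and third questions in full generality. We have not been able to remove the positivity and Hermitian hypotheses, and we do not claim that every Zollfrei class satisfies one of them.

In \cite{lm}, the twistor space was identified for metrics which are $C^4$ close to $g_0$, or deformable to $g_0$ through self-dual Zollfrei metrics, or K\"ahler. The rigidity of $\MM$ was proved in a $C^4$ neighborhood, and the diffeomorphism conjecture was proved in the K\"ahler case. Nakata later worked out the correspondence for certain structures foliated by $\alpha$-surfaces \cite{nak1} and for the circle-invariant Tod--Kamada metrics \cite{nak2}. Accounts of the subject are given in \cite{dgm,dw,mason}.

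Two ideas take the place of deformation theory here. First, averaging the $\beta$-surfaces produces a symplectic form on $M$. This is a Crofton construction of the kind used by Gelfand--Smirnov \cite{gs} and \'Alvarez Paiva \cite{ap}, and it makes symplectic topology available without the K\"ahler assumption of \cite[\S11]{lm}. Second, $g$ determines a volume form on $Z-P$ whose Ricci form can be computed, as in the Riemannian calculations of \cite{hit,rez,fp}. This Ricci form is negative along the disks and singular along $P$, so it is never a K\"ahler form. However, two positive eigenvalues are enough for Demailly's Morse inequalities \cite{dem}, and we show that the singularity can be smoothed without losing them.

All data are $C^\infty$. Statements in \cite{lm} are cited by their numbers in the April 2005 preprint.

\section{Conjugate Points}

Let $(M,g)$ be a connected oriented split-signature $4$-manifold with $W_-=0$, and let $p:F\to M$ be its circle bundle of $\beta$-planes. Each non-zero null vector lies in exactly one $\beta$-plane, and distinct $\beta$-planes at a point are transverse. We use the following facts from \cite[\S3]{lm}. The horizontal lifts of the $\beta$-planes are tangent to a foliation $\mathscr F$ of $F$. Its leaves project to totally geodesic immersed surfaces, called $\beta$-surfaces. The universal cover of each leaf $S$ has a \emph{developing map} $\tilde S\to S^2$, which is a local diffeomorphism taking geodesics to arcs of great circles.

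Choose an orthogonal splitting $TM=T_+\oplus T_-$ into positive and negative planes. A \emph{space-time orientation} is a pair of orientations of $T_\pm$ which together give the orientation of $M$. One exists on $M$ or on a double cover, and it orients all the leaves. By \cite[Theorem 5.4]{lm}, a space-time-oriented $M$ is Zollfrei exactly when all its $\beta$-surfaces are embedded spheres.

We use the convention $R_{vw}=[\nabla_v,\nabla_w]-\nabla_{[v,w]}$.

\begin{lem}\label{jacobi}
Let $\gamma$ be an affinely parameterized null geodesic with tangent $k$, and let $t_0\neq t_1$. The following are equivalent:
\begin{itemize}
\item[(a)] $t_0$ and $t_1$ are conjugate along $\gamma$;
\item[(b)] some non-zero solution of
\begin{equation}\label{scalar}
h''+\tfrac12r(k,k)\,h=0
\end{equation}
vanishes at both $t_0$ and $t_1$;
\item[(c)] the developing map of the $\beta$-surface containing $\gamma$ sends the segment from $t_0$ to $t_1$ to an arc whose length is a multiple of $\pi$.
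\end{itemize}
\end{lem}
\begin{proof}
The bundle $k^\perp/k$ has a parallel null frame $e_\alpha,e_\beta$ with $g(e_\alpha,e_\beta)=1$, where $e_\beta$ lies in the $\beta$-plane of $k$. The endomorphism $T(w)=R_{wk}k$ of this bundle is self-adjoint, so its two diagonal entries are equal. Its trace is $r(k,k)$. It preserves the line spanned by $e_\beta$, because $\beta$-surfaces are totally geodesic. Hence
\[
Te_\beta=Ke_\beta,\qquad Te_\alpha=Ke_\alpha+\psi e_\beta,\qquad K=\tfrac12r(k,k),
\]
for some function $\psi$.

A non-zero Jacobi field with two zeros is orthogonal to $k$, and is not a multiple of $k$. Its class $ae_\alpha+be_\beta$ satisfies $a''+Ka=0$ and $b''+Kb=-\psi a$. We get (b) by taking $h=a$, or $h=b$ if $a\equiv0$. Conversely, a solution $h$ as in (b) gives a Jacobi field congruent to $he_\beta$ modulo $k$. Adding $(c_0+c_1t)k$ makes this field vanish at both points.

Finally, vary $\gamma$ through the geodesics of its $\beta$-surface which issue from $\gamma(t_0)$. Modulo $k$, the variation field is $he_\beta$, where $h$ is a non-zero solution of (\ref{scalar}) with $h(t_0)=0$. The developed variation consists of great circles through a point, so its normal component is a non-zero multiple of the sine of arc length. Thus (b) and (c) are equivalent.
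\end{proof}

The next lemma is a familiar one in general relativity \cite{he}.

\begin{lem}\label{focus}
If $g$ has positive null Ricci curvature, then every complete null geodesic contains conjugate points.
\end{lem}
\begin{proof}
The solution of (\ref{scalar}) with $h(0)=1$ and $h'(0)=0$ is strictly concave as long as it is positive. It therefore has a zero on each side of $0$.
\end{proof}

\begin{prop}\label{spheres}
Let $M$ be compact and space-time oriented. Every maximal null geodesic contains conjugate points if and only if every leaf of $\mathscr F$ is a $2$-sphere.
\end{prop}
\begin{proof}
The developing map of a spherical leaf is a diffeomorphism, so Lemma \ref{jacobi} gives conjugate points on all of its geodesics.

For the converse, parameterize the null geodesics by arc length for an auxiliary Riemannian metric. This gives a complete flow on the compact space of oriented null directions. For each direction there is a $\Lambda$ such that its geodesic has a conjugate pair in the interval $(-\Lambda,\Lambda)$. Non-zero solutions of (\ref{scalar}) have simple zeros, so the same $\Lambda$ works for nearby directions. By compactness, one $\Lambda$ works for all directions. Every maximal null ray therefore contains infinitely many disjoint segments with conjugate endpoints.

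Let $S$ be a leaf, and pull the round metric back to $\tilde S$ by the developing map. The geodesics of this metric are the null geodesics in $\tilde S$. By Lemma \ref{jacobi}, each of the above segments has length at least $\pi$, so the metric is complete. The developing map is consequently a covering, and $\tilde S\approx S^2$. Since $S$ is orientable, $S\approx S^2$.
\end{proof}

At this stage we do not know that these spheres are embedded in $M$.

\section{Constructing a Symplectic Form}\label{symp}

In this section $M$ is compact and space-time oriented, and every leaf of $\mathscr F$ is a sphere. By Reeb stability, the leaves are the fibers of a smooth bundle
\[
q:F\to P
\]
over a closed connected $3$-manifold. Since $F$ and the leaves are orientable, so is $P$. All the $\beta$-surfaces represent a single class $[S]\in H_2(M,\ZZ)$.

Let $I$ be the almost-complex structure which rotates $T_+$ through $+90^\circ$ and $T_-$ through $-90^\circ$. As observed in \cite[\S5]{lm}, the $\beta$-planes are the graphs of the $I$-linear isometries $(T_-,-g)\to(T_+,g)$. In other words, they are the null complex lines of $I$. In this section and the next, we orient $M$ and the $\beta$-surfaces by $I$. On $M$ this is the \emph{reverse} of the original orientation. We identify $H_2$ with $H^2$ by Poincar\'e duality.

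Put $c_\pm=c_1(T_\pm,I)$. Then $c_1(M,I)=c_++c_-$, and the Euler class of $p$ is $\pm(c_+-c_-)$. The tangent bundle of a $\beta$-surface projects isomorphically to both $T_+$ and $T_-$, so
\begin{equation}\label{two}
c_+\cdot[S]=c_-\cdot[S]=2 .
\end{equation}

\begin{prop}\label{crofton}
There is a symplectic form $\omega$ on $M$ which is compatible with $I$ and satisfies $[\omega]=[S]$.
\end{prop}
\begin{proof}
Let $\mu$ be a volume form on $P$ with integral $1$, and let $\omega=p_*q^*\mu$ be the integral of $q^*\mu$ over the circle fibers of $p$. This $2$-form is closed.

Let $u$ be a nowhere-zero vector field tangent to these circles. At a point $\Pi\in F$, the $2$-form $q^*\mu(u,\cdot,\cdot)$ is non-zero, and its kernel is $\RR u\oplus T\mathscr F$. It is therefore the pull-back of a $2$-form on $TM$ whose kernel is $\Pi$. Since $\Pi$ is a complex line, that $2$-form is a semi-definite $(1,1)$-form. Its sign is constant on the connected manifold $F$. Forms belonging to different points of a circle have transverse kernels, so their integral is definite. After reversing the orientation of the circles if necessary, $\omega$ is a positive $(1,1)$-form.

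For every closed $2$-form $\zeta$, Fubini's theorem gives
\[
\int_M\omega\wedge\zeta=\pm\int_Fq^*\mu\wedge p^*\zeta=\pm\int_S\zeta ,
\]
with signs independent of $\zeta$. Taking $\zeta=\omega$ shows that the last sign is positive.
\end{proof}

We need three results on closed symplectic $4$-manifolds $(X,\omega)$.
\begin{itemize}
\item[(S1)] If $c_1\cdot[\omega]>0$, then $X$ is diffeomorphic, with its symplectic orientation, to a rational or ruled complex surface, possibly non-minimal \cite{liu,oo}.
\item[(S2)] If $X\approx S^2\times S^2$, then $(X,\omega)$ is symplectomorphic to a product of two spheres \cite{lmcd}.
\item[(S3)] Suppose that these two spheres have equal area, and let $I$ be any compatible almost-complex structure. Then the $I$-holomorphic spheres in the two factor classes are the factor spheres of a smooth product decomposition $X\approx S^2\times S^2$ \cite{gro}, \cite[\S9.4]{ms}.
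\end{itemize}

\begin{lem}\label{monotone}
$(M,\omega)$ is symplectomorphic to a product of two spheres of equal area. If $A$ and $B$ are the factor classes, then
\[
[S]=A+B,\qquad c_++c_-=2(A+B),\qquad c_+-c_-=\pm2(A-B).
\]
\end{lem}
\begin{proof}
By (\ref{two}), $c_1\cdot[\omega]=4$. So $M$ is rational or ruled by (S1), and $b^+=1$. If $M$ were ruled over a curve of positive genus, the spherical class $[S]$ would be orthogonal to the fiber class, which is non-zero and has square zero. This is impossible, because $[S]^2=\int\omega^2>0$ and $b^+=1$. Hence $M$ is rational, and in particular simply connected.

The Gysin sequence of $p$ gives $b_2(M)=b_2(F)-b_1(F)+1$, whether or not the Euler class vanishes. The Leray--Hirsch theorem for the oriented $S^2$-bundle $q$ gives $b_1(F)=b_1(P)$ and $b_2(F)=b_2(P)+1$. Since $b_1(P)=b_2(P)$, we get $b_2(M)=2$. Thus $M$ is $S^2\times S^2$ or $\CP_2\#\overline{\CP}_2$. In either case $c_+\cdot c_-=\chi=4$ and $c_+^2+c_-^2=p_1=0$, so
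\[
(c_++c_-)^2=8,\qquad(c_+-c_-)^2=-8 .
\]

Suppose that the intersection form is $\langle1\rangle\oplus\langle-1\rangle$. Then $c_++c_-=(\pm3,\pm1)$ and $c_+-c_-=(\pm1,\pm3)$. By (\ref{two}), $[S]$ is orthogonal to the second class, so $[S]=n(3,\pm1)$ for an integer $n$. Its product with the first class is then $\pm8n$ or $\pm10n$, whereas (\ref{two}) says that this product is $4$.

Hence $M\approx S^2\times S^2$. Both classes $c_+\pm c_-$ reduce to $w_2=0$, so both are even. Their squares then force them to have the stated form in a suitable basis with $A^2=B^2=0$ and $A\cdot B=1$. Equation (\ref{two}) gives $[S]=A+B$. Thus $A$ and $B$ both have area $1$, and they are the only primitive square-zero classes of positive area. Now apply (S2).
\end{proof}

\section{The Smooth Structure}

\begin{prop}\label{split}
Under the hypotheses of \S\ref{symp}, the metric $g$ is positive definite on one of the two families of $I$-holomorphic factor spheres given by {\rm(S3)}, and negative definite on the other.
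\end{prop}
\begin{proof}
Let $C$ be one of these spheres. A $\beta$-surface $S$ is an immersed $I$-holomorphic sphere. Its image is not $C$, because $[S]$ is not a multiple of $[C]$. Every intersection of $S$ with $C$ counts positively, and a tangency counts at least twice \cite[Appendix E]{ms}. Since $[S]\cdot[C]=1$, there is no tangency. So no tangent plane of $C$ is a $\beta$-plane. But a complex line which contains a non-zero null vector is a $\beta$-plane. Hence $g|_{TC}$ is definite.

By connectedness, the sign is constant on each family. If the two signs were equal, the tangent bundles of the two foliations would both project isomorphically to $T_+$, or both to $T_-$. They are not isomorphic, since their degrees on $A$ are $2$ and $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $g$ is Zollfrei, its $\beta$-surfaces are spheres, so (i) implies (ii) by Proposition \ref{spheres}. Propositions \ref{spheres} and \ref{split} show that (ii) implies (iii).

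Assume (iii), and compose $p$ with either factor projection. The result is a proper submersion $F\to S^2$. Its fibers are transverse to $\mathscr F$, because an isotropic plane is transverse to a definite one. By Ehresmann's theorem each leaf covers $S^2$, and so maps to it diffeomorphically. Every $\beta$-surface is therefore the graph of a diffeomorphism between the two factors. In particular it is an embedded sphere, and $g$ is Zollfrei.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A self-dual Zollfrei manifold is compact \cite[Lemma 5.9]{lm}, so Theorem \ref{B} settles the space-time-orientable case.

Otherwise, let $\tilde M$ be the space-time-oriented double cover, which is again Zollfrei, and let $\iota$ be the deck transformation. Construct $I$ on $\tilde M$ from a splitting $T_+\oplus T_-$ pulled back from $M$. Then $\iota^*I=-I$, so $\iota^*c_\pm=-c_\pm$. By Lemma \ref{monotone}, $\iota$ acts on $H_2(\tilde M)$ by $-1$. The image under $\iota$ of an $I$-holomorphic sphere, with its complex orientation, is therefore an $I$-holomorphic sphere in the same class. So $\iota$ preserves both foliations of (S3), and has the form $\iota_1\times\iota_2$.

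The $\beta$-surfaces of $M$ are projective planes \cite[Proposition 5.13]{lm}, so $\iota$ preserves each $\beta$-surface $S$ of $\tilde M$. As $S$ is a graph over both factors, $\iota_1$ and $\iota_2$ are conjugate to $\iota|_S$. They are thus free involutions of $S^2$, and each is smoothly conjugate to the antipodal map. Hence $M\approx\MM$.
\end{proof}

\section{Curvature of the Twistor Space}\label{curv}

In this section and the next, $(M,g)$ is connected, self-dual, Zollfrei and space-time oriented, and carries its original orientation.

Let $\wp:U\to M$ be the bundle of orthogonal complex structures $j$ on the tangent spaces which induce the given space-time orientation. The map $j\mapsto\omega_j=g(j\cdot,\cdot)$ identifies each fiber with one sheet of a hyperboloid in $\Lambda^-$. The manifold $U$ has an integrable complex structure $J$. The fibers are conformal disks which are holomorphic for $J$, and $J$ acts as $j$ on the Levi-Civita horizontal space at $j$. Adding the boundary circles gives a bundle of closed disks $\mathcal Z_+=U\cup F$. We use the following results of \cite[Theorem 7.3, Lemma 5.11, Theorem 8.9]{lm}.
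\begin{itemize}
\item[(T1)] There are a compact complex $3$-fold $Z$, containing $P$ as a totally real submanifold, and a smooth map $\Psi:\mathcal Z_+\to Z$. This map equals $q$ on $F$, and is a biholomorphism from $U$ to $Z-P$.
\item[(T2)] If $u$ is a nowhere-zero vector field tangent to the fibers of $p$, then $q_*u$ defines a diffeomorphism from $F$ to the bundle of rays in $TP$.
\item[(T3)] $Z$ is diffeomorphic to $\CP_3$, and $c_1(Z)^3=64$.
\end{itemize}

Let $\nu$ be the area form of the metric of curvature $-1$ on the fibers of $U$, extended by zero on horizontal vectors. Then
\[
dV=\wp^*d\mu_g\wedge\nu
\]
is a volume form on $Z-P$. Its Ricci form $\Ric(dV)$ is, as usual, $-\ddb$ of the logarithm of its density in holomorphic coordinates. Let $\Sch=\frac12(r-\frac s6g)$ be the Schouten tensor, and define a horizontal $(1,1)$-form $\kappa$ on $U$ by
\[
\kappa_j(v,w)=\Sch(jv,w)-\Sch(v,jw).
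\]

\begin{prop}\label{ricci}
$\Ric(dV)=2(\kappa-\nu)$.
\end{prop}
\begin{proof}
Locally on $U$, choose a pseudo-orthonormal frame $\varphi_1,\varphi_2,\varphi_3$ of $\wp^*\Lambda^-$ such that $\varphi_1=\omega_j/\sqrt2$ and $\varphi=\varphi_2+i\varphi_3$ has type $(2,0)$ for $j$. The pulled-back connection takes the form
\[
\nabla\varphi=\eta\otimes\varphi_1+i\theta\otimes\varphi,\qquad
\nabla\varphi_1=\tfrac12(\bar\eta\otimes\varphi+\eta\otimes\bar\varphi),
\]
with $\theta$ real. The form $\eta$ vanishes on horizontal vectors, and its real and imaginary parts are an orthonormal coframe for the hyperbolic metric of the fibers. Since the Levi-Civita connection is torsion-free, we have
\begin{equation}\label{dphi}
d\varphi=\eta\wedge\varphi_1+i\theta\wedge\varphi
\end{equation}
as forms on $U$. Integrability of $J$ implies that $d\varphi$ has no $(1,2)$ part. Thus $\eta$ has type $(1,0)$, and $\nu=\frac i2\eta\wedge\bar\eta$.

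Write the action of the curvature as $R\varphi=\xi\otimes\varphi_1+i\kappa'\otimes\varphi$. Differentiating the connection equations gives
\[
d\eta=i\theta\wedge\eta+\xi,\qquad d\theta=\kappa'-\nu .
\]
In the Lie algebra $\Lambda^-\otimes\mathbb C$, the bracket $[\varphi,\varphi_1]$ is a multiple of $\varphi$. So $\xi$ is a constant multiple of $\mathcal R(\varphi)$, where $\mathcal R$ is the curvature operator. Since $W_-=0$ and $\langle\varphi,\varphi\rangle=0$, it follows that $\xi\wedge\varphi=0$. Therefore
\[
d(\eta\wedge\varphi)=2i\theta\wedge\eta\wedge\varphi .
\]
The $(3,0)$-form $\eta\wedge\varphi$ has constant length with respect to $dV$. So $2i\theta$ is the connection form of the Chern connection of the canonical bundle, and $\Ric(dV)=2d\theta$.

It remains to compute $\kappa'$. A skew endomorphism $X$ acts on $\Lambda^{2,0}$, modulo forms of other types, by the scalar $\frac i2\operatorname{tr}(jX)$. Thus $\kappa'(v,w)=\frac12\operatorname{tr}(jR_{vw})$. The tensor $W_+$ does not contribute to this trace, because $\omega_j\in\Lambda^-$. The rest of the curvature is
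\[
z\longmapsto\Sch(w,z)v-\Sch(v,z)w+g(w,z)\Sch v-g(v,z)\Sch w ,
\]
and taking the trace gives $\kappa'=\kappa$.
\end{proof}

Now assume that $g$ has positive null Ricci curvature. The quadratic forms $r$ and $g$ have no common non-trivial zero, so some linear combination of them is definite \cite{cal}. At each point, therefore, the Ricci endomorphism has a pseudo-orthonormal basis of eigenvectors $e_1,\dots,e_4$. We take this basis to be space-time oriented, with $e_1,e_2$ positive and $e_3,e_4$ negative. For $i\leq2<k$ we have
\[
r_i-r_k=r(e_i+e_k,e_i+e_k)>0 .
\]
This justifies the ordering used in the introduction. The planes spanned by $e_1,e_2$ and by $e_3,e_4$ vary continuously, so these bases stay in a compact subset of the frame bundle.

In such a basis, write
\[
\omega_j=w_1(e^{12}-e^{34})+w_2(e^{13}-e^{24})+w_3(e^{14}+e^{23}),
\]
where $e^{ab}=e^a\wedge e^b$ and $w_1=(1+w_2^2+w_3^2)^{1/2}$. The area measure of the fiber is $dw_2\,dw_3/w_1$.

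\begin{lem}\label{algebra}
The form $\kappa$ has a positive eigenvalue at every point, and
\[
\kappa\wedge\kappa=2(b_1+b_2w_2^2+b_3w_3^2)\,d\mu_g ,
\]
where
\[
b_1=\frac{\tau^2-s^2/9}{16},\quad
b_2=\frac{(r_1-r_4)(r_2-r_3)}4,\quad
b_3=\frac{(r_1-r_3)(r_2-r_4)}4 .
\]
Consequently $\Theta=\Ric(dV)/2\pi$ never has three negative eigenvalues. The set $U(2)$ on which it has two is relatively compact in $U$, and
\[
\int_{U(2)}\Theta^3\leq\mathcal E(g).
\]
\end{lem}
\begin{proof}
If $v\neq0$ is null, then so is $jv$, and $\kappa(v,jv)=\frac12[r(v,v)+r(jv,jv)]>0$.

Let $\lambda_a=\frac12(r_a-s/6)$ be the eigenvalues of $\Sch$, and put $\lambda_{ab}=\lambda_a+\lambda_b$. Then $\kappa(e_a,e_b)=\lambda_{ab}\,\omega_j(e_a,e_b)$, so
\[
\kappa\wedge\kappa=2\bigl(-\lambda_{12}\lambda_{34}w_1^2+\lambda_{13}\lambda_{24}w_2^2+\lambda_{14}\lambda_{23}w_3^2\bigr)d\mu_g .
\]
The stated formula follows from $\lambda_{12}=(s+3\tau)/12$, $\lambda_{34}=(s-3\tau)/12$ and
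\begin{align*}
\lambda_{13}\lambda_{24}-\lambda_{12}\lambda_{34}&=(\lambda_1-\lambda_4)(\lambda_2-\lambda_3),\\
\lambda_{14}\lambda_{23}-\lambda_{12}\lambda_{34}&=(\lambda_1-\lambda_3)(\lambda_2-\lambda_4).
\end{align*}

By Proposition \ref{ricci}, $\Theta=(\kappa-\nu)/\pi$. Hence $U(2)$ is the set on which $\kappa\wedge\kappa<0$. It is relatively compact, because $b_2$ and $b_3$ have a positive lower bound. Finally, $\Theta^3=-3\pi^{-3}\kappa\wedge\kappa\wedge\nu$ and $w_1\geq1$. Writing $t_+=\max\{t,0\}$, we get
\begin{align*}
\int_{U(2)}\Theta^3&\leq\frac6{\pi^3}\int_Md\mu_g\int_{\RR^2}(-b_1-b_2w_2^2-b_3w_3^2)_+\,dw_2\,dw_3\\
&=\frac3{\pi^2}\int_M\frac{(-b_1)_+^2}{\sqrt{b_2b_3}}\,d\mu_g .
\end{align*}
Since $b_2b_3=\Delta/16$, this is the integral (\ref{E}).
\end{proof}

\section{Recognizing the Twistor Space}

We continue to assume that $g$ has positive null Ricci curvature. Our next task is to extend $\Theta$ across $P$ without creating a second negative eigenvalue there. Fix a Hermitian metric on $Z$, with fundamental form $\omega_0$ and volume form $dV_0$. Define a positive function $\rho$ on $Z-P$ by
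\[
dV=\rho^{-4}dV_0 .
\]
Then
\begin{equation}\label{rho}
\Ric(dV)=\Ric(dV_0)+2\,\ddb\log\rho^2 .
\end{equation}
Since $P$ is totally real, each of its points has smooth coordinates $(x,y)\in\RR^3\times\RR^3$ in which $P=\{y=0\}$ and $J\partial_{x^k}=\partial_{y^k}$ along $P$.

\begin{lem}\label{polar}
The functions $(x,\,y/|y|,\,|y|)$ pull back to smooth coordinates on $\mathcal Z_+$ near $F$. Moreover,
\[
\rho^2=N(x,y)\,(1+|y|\,m),
\]
where $m$ is smooth in these coordinates, and where $N$ is homogeneous of degree $2$ in $y$, and smooth and positive for $y\neq0$.
\end{lem}
\begin{proof}
Let $t$ be a defining function for the boundary of $\mathcal Z_+$. Then $y\circ\Psi=tY$ with $Y$ smooth. Since $\Psi$ is holomorphic on the disks, it sends the inward vector obtained by rotating $u$ to $Jq_*u$. Along $F$, therefore, $Y$ is a positive multiple of the vector of $x$-components of $q_*u$. By (T2), $Y\neq0$ there, and $(x,Y/|Y|)$ are coordinates on $F$. This proves the first assertion.

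It follows that $\Psi^*dV_0$ is $|y|^2$ times a smooth volume form on $\mathcal Z_+$. The formula for the Poincar\'e metric shows that $dV$ is $|y|^{-2}$ times such a form. Thus $\rho/|y|$ is smooth and positive up to the boundary, and Taylor's theorem gives the second assertion.
\end{proof}

In particular, $\rho$ extends continuously by zero on $P$. The function $\rho^2$ need not be smooth on $Z$, but it has the following convexity property.

\begin{lem}\label{psh}
There are a constant $c>0$ and a neighborhood $O$ of $P$ such that $\ddb\rho^2\geq c\,\omega_0$ on $O-P$.
\end{lem}
\begin{proof}
By compactness we may work in one chart. Subscripts $k,l$ will denote $y$-derivatives. A function $m$ which is smooth in polar coordinates satisfies $\partial_x^a\partial_y^bm=O(|y|^{-|b|})$. Also, $J$ is smooth and agrees along $P$ with the standard complex structure of the coordinates $x+iy$. Lemma \ref{polar} therefore gives
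\begin{align}
\ddb\log\rho^2&=\tfrac12\textstyle\sum(\log N)_{kl}\,dx^k\wedge dy^l+O(|y|^{-1}),\label{log}\\
\ddb\rho^2&=\tfrac12\textstyle\sum N_{kl}\,dx^k\wedge dy^l+O(|y|).\label{sq}
\end{align}

Fix $x$ and a unit vector $y$, and let $H$ be the matrix $(\log N)_{kl}$ at $(x,y)$. By (\ref{rho}) and (\ref{log}), the value of $t^2\Ric(dV)$ at $(x,ty)$ tends to $\sum H_{kl}\,dx^k\wedge dy^l$ as $t\to0$. By Lemma \ref{algebra}, these forms have two positive eigenvalues and one negative eigenvalue when $t$ is small.

We claim that the limit is non-degenerate. In a conformal disk coordinate $z$ centered at $w_2=w_3=0$, we have $w_1=(1+|z|^2)/(1-|z|^2)$. So $w_1$ is comparable to $t^{-1}$. Lemma \ref{algebra} then gives, for small $t$,
\[
-\Ric(dV)^3=24\,\kappa\wedge\kappa\wedge\nu\geq c't^{-2}dV\geq c''t^{-6}dV_0 ,
\]
with positive constants $c',c''$. This proves the claim. Hence $H$ has signature $({+}{+}{-})$.

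By homogeneity, $H(y,\cdot)=-d_y\log N$. So $H(y,y)=-2$, and the $H$-orthogonal complement of $y$ is $\ker d_yN$. Thus $H$ is positive definite on $\ker d_yN$, where it equals $(N_{kl})/N$. Homogeneity also gives $\sum_kN_{kl}y^k=N_l$. So, for the form $(N_{kl})$, the vector $y$ is orthogonal to $\ker d_yN$ and has square $2N>0$. Therefore $(N_{kl})$ is positive definite. It is homogeneous of degree $0$, so the lemma follows from (\ref{sq}).
\end{proof}

\begin{prop}\label{smooth}
The class $c_1(Z)$ is represented by the Chern form $\hat\Theta$ of a smooth Hermitian metric on $K_Z^{-1}$ with the following property. At each point of $Z$, either $\hat\Theta$ has at least two positive eigenvalues, or the point lies in $Z-P$ and $\hat\Theta=\Theta$ there.
\end{prop}
\begin{proof}
Let $\sigma$ be a small positive multiple of the squared distance from $P$. Near $P$, this function is smooth and strictly plurisubharmonic. After shrinking $O$ and $c$, we may assume by Lemma \ref{polar} that
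\[
\sigma\leq\rho^2/2,\qquad\ddb\sigma\geq c\,\omega_0\qquad\text{on }O .
\]
Take $\delta>0$ so small that $O_\delta=\{\rho^2\leq3\delta\}$ lies in $O$. Let $\chi$ be a smooth even convex function with $\chi(t)=|t|/2$ for $|t|\geq\delta/2$. On $O$, form the regularized maximum
\[
f=\tfrac12(\rho^2+\sigma+\delta)+\chi(\rho^2-\sigma-\delta).
\]
It equals $\sigma+\delta$ where $\rho^2\leq\delta/2$, and equals $\rho^2$ where $\rho^2\geq3\delta$. It therefore extends by $\rho^2$ to a smooth positive function on $Z$.

Since $|\chi'|\leq\frac12$ and $\chi''\geq0$, Lemma \ref{psh} gives $\ddb f\geq c\,\omega_0$ on $O_\delta$. We also have $f\leq4\delta$ there. On the subspace $\ker\partial f$, which has complex dimension at least $2$, it follows that
\[
\ddb\log f=\frac{\ddb f}{f}\geq\frac c{4\delta}\,\omega_0 .
\]
Set
\[
2\pi\hat\Theta=\Ric(f^{-2}dV_0)=\Ric(dV_0)+2\,\ddb\log f .
\]
For small $\delta$, this form is positive definite on $\ker\partial f$ at every point of $O_\delta$. Outside $O_\delta$, equation (\ref{rho}) gives $\hat\Theta=\Theta$.
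\end{proof}

We now use two results from complex geometry. The first is Demailly's criterion \cite{dem}. Let $\hat\Theta$ be the Chern form of a Hermitian holomorphic line bundle on a compact connected complex $n$-fold $X$, and let $X(k)$ be the set where $\hat\Theta$ is non-degenerate with exactly $k$ negative eigenvalues. If $\int_{X(0)\cup X(1)}\hat\Theta^n>0$, then $X$ is Moishezon. No K\"ahler hypothesis is required. The second is the theorem of Nakamura \cite{nakamura} and Koll\'ar \cite{kol} that a Moishezon manifold homeomorphic to $\CP_3$ is biholomorphic to $\CP_3$.

\begin{thm}\label{cp3}
If a connected space-time-oriented self-dual Zollfrei manifold has a positive metric in its conformal class, then its twistor space is biholomorphic to $\CP_3$.
\end{thm}
\begin{proof}
Let $g$ be the positive metric, and take $\hat\Theta$ from Proposition \ref{smooth}. By Lemma \ref{algebra}, $Z(3)$ is empty, and $Z(2)$ is a subset of $U(2)$ on which $\hat\Theta=\Theta$. Since $\Theta^3>0$ on $U(2)$, property (T3) gives
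\[
\int_{Z(0)\cup Z(1)}\hat\Theta^3=64-\int_{Z(2)}\Theta^3\geq64-\mathcal E(g)>0 .
\]
So $Z$ is Moishezon. By (T3) and the Nakamura--Koll\'ar theorem, $Z\cong\CP_3$.
\end{proof}

Passing to a double cover doubles the integral (\ref{E}). We therefore make the following convention, which is part of the definition of positivity in Theorems \ref{C} and \ref{D}: \emph{if $M$ is not space-time orientable, the integral in {\rm(\ref{E})} is taken over its space-time-oriented double cover.} This makes no difference when $r$ is positive definite or $s=0$, since then $\mathcal E(g)=0$.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\tilde M$ be $M$ itself if $M$ is space-time orientable, and its space-time-oriented double cover otherwise. By Lemma \ref{focus} and Theorem \ref{B}, $\tilde M$ is Zollfrei and diffeomorphic to $S^2\times S^2$. It is therefore the universal cover. Theorem \ref{cp3} identifies its twistor space with $\CP_3$.

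The required disks are the images $D_a$, $a\in\tilde M$, of the fibers of $\mathcal Z_+$. They determine $[g]$. Indeed, the $\beta$-surfaces are the sets $\{a\mid b\in\partial D_a\}$ for $b\in P$, and their tangent planes sweep out the null cones.
\end{proof}

\section{The Non-Simply-Connected Case}

Once the twistor space is known, the argument used for local rigidity in \cite[Theorem 8.7]{lm} applies globally. We give it in a form which covers all the quotients allowed by Theorem \ref{C}.

\begin{thm}\label{quot}
In the situation of Theorem \ref{C}, suppose that $M$ is not simply connected. Then the deck transformation $\iota$ of $\tilde M$ is induced by an anti-holomorphic involution $\varrho$ of $\CP_3$ which preserves $P$. If $\varrho$ has a fixed point, then $M$ is conformally isometric to $\MM$. If it has none, then $M$ is not Zollfrei.
\end{thm}
\begin{proof}
The isometry $\iota$ reverses the orientations of both $T_+$ and $T_-$. So $j\mapsto-\iota_*j$ is an anti-holomorphic involution of $U$ covering $\iota$. It extends continuously to $\mathcal Z_+$, and acts on $F$ by $\iota_*$. Since it preserves $\mathscr F$, it descends to a continuous involution $\varrho$ of $Z$. The submanifold $P$ has real codimension $3$, so it is a removable singularity, and $\varrho$ is anti-holomorphic everywhere.

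The fixed points of $\varrho$ lie in $P$, and are exactly the $\iota$-invariant $\beta$-surfaces. If $M$ is Zollfrei, every $\beta$-surface is invariant \cite[Proposition 5.13]{lm}. This proves the last assertion.

Suppose that $\varrho$ has a fixed point. In suitable homogeneous coordinates it is then complex conjugation. Its fixed set $\RP^3$ lies in the connected $3$-manifold $P$, so $P=\RP^3$. Let $Q$ be the quadric $\sum z_k^2=0$, which misses $P$. By duality,
\[
H_2(Z,P)\cong H^4(U)\cong H^4(\tilde M)\cong\ZZ ,
\]
and each disk $D_a$ is a generator. A hemisphere of a complexified real line meets $Q$ once, so $D_a\cdot Q=\pm1$. The sign is positive, since both are holomorphic.

By Schwarz reflection, $D_a\cup\varrho(D_a)$ is a $\varrho$-invariant rational curve. Its intersection number with $Q$ is $2$, so it is a line, and $D_a$ is one of its hemispheres. Thus the fibration $Z-P\to\tilde M$ has the same fibers as the standard fibration of $\CP_3-\RP^3$ over the Grassmannian $S^2\times S^2$ of oriented real lines. The resulting diffeomorphism of the bases carries $\iota$ to the double antipodal map. It also carries $\beta$-surfaces to $\beta$-surfaces, since on both sides these consist of the disks through a given point of $\RP^3$. It therefore preserves null cones, and descends to a conformal isometry $M\to\MM$.
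\end{proof}

A self-dual Zollfrei manifold is compact, and its null geodesics are complete for every metric in the conformal class \cite[\S2 and Theorem 5.14]{lm}. Since $g_0$ is positive, {\bf Theorem \ref{D}} follows.

\begin{remark}
The second alternative in Theorem \ref{quot} does occur. An example is the quotient of $(S^2\times S^2,g_0)$ by the isometry which is a reflection on one factor and the antipodal map on the other.
\end{remark}

\section{The Hermitian Case}

The treatment of K\"ahler metrics in \cite[\S11]{lm} uses the K\"ahler form to identify the smooth structure of $M$. Theorem \ref{A} makes that form unnecessary, and a variant of the remaining argument then applies to every Hermitian metric.

\begin{proof}[Proof of Theorem \ref{H}]
The structure $\mathfrak J$ determines a space-time orientation, and is a section of the corresponding bundle $U$. Pull (\ref{dphi}) back by this section. Integrability of $\mathfrak J$ shows that the pull-back of $\eta$ has type $(1,0)$. The horizontal $(1,0)$-forms pull back to $(1,0)$-forms by definition, so the section is holomorphic. Its image is a smooth hypersurface $Q\subset Z-P$, biholomorphic to $(M,\mathfrak J)$.

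As a smooth bundle, the normal bundle $\mathcal N$ of $Q$ is the vertical tangent bundle of $U$. The forms $\eta$ and $\varphi$ are multiplied by the same phase under a change of frame, so $c_1(\mathcal N)=c_1(Q)$.

By Theorem \ref{B}, $Q$ is diffeomorphic to $S^2\times S^2$. A complex surface diffeomorphic to a rational surface is rational \cite{fq}. Line bundles on $Q$ are therefore determined by their Chern classes, and $\mathcal N\cong K_Q^{-1}$. Serre duality gives
\[
H^2(Q,\mathcal N^n)\cong H^0(Q,K_Q^{n+1})^*=0\qquad(n\geq0).
\]
The exact sequence
\[
0\to\mathcal O_Z((n-1)Q)\to\mathcal O_Z(nQ)\to\mathcal N^n\to0
\]
now shows that $h^2(Z,\mathcal O(nQ))$ is non-increasing for $n\geq0$. Since $Q^3=c_1(Q)^2=8$, the Riemann--Roch theorem yields
\[
h^0(Z,\mathcal O(nQ))\geq\chi(Z,\mathcal O(nQ))-h^2(Z,\mathcal O(nQ))=\tfrac43n^3+O(n^2).
\]
Hence $Z$ is Moishezon, and so is biholomorphic to $\CP_3$ by the Nakamura--Koll\'ar theorem. Finally, $Q^3=8$ means that $Q$ is a smooth quadric. Thus $(M,\mathfrak J)\cong\CP_1\times\CP_1$.
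\end{proof}

\end{document}
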